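\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bv}{\bm{v}}
\newcommand{\br}{\bm{r}}
\newcommand{\hb}{\widehat{\bm{\beta}}}
\newcommand{\hth}{\widehat{\bm{\theta}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{model}{Model}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{OLS under sample removals:\\ A short proof of robustness}
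\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fitted regression should not hinge on a few of its observations. Azar, Feldman and Nadler proved that, for sub-Gaussian data from a possibly misspecified model, ordinary least squares (OLS) changes little when any $k\ll n$ of the $n$ samples are removed. We give a simpler proof of their theorem. It estimates nothing about the retained samples: the change in the coefficients is bounded by a small multiple of itself plus the desired error term. The only tools are Markov's inequality and a net of the sphere. This yields three results. (1) Their non-asymptotic bound holds with explicit constants and a smaller power of the sub-Gaussian norm. (2) Their requirement that $p/n$ be small, where $p$ is the dimension, can be replaced by good conditioning of the full design. (3) Their sharper bound for the Gaussian linear model follows, with smaller constants, from the same deletion formula and a union bound.
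\end{abstract}

\section{Introduction}\label{sec:intro}

How much a least squares fit depends on individual observations is an old question in regression diagnostics \citep{cook1977,bingham1977}. Its worst-case form asks how far the fit can move when an adversary removes $k$ samples. \citet{broderick2020} found published studies whose conclusions are reversed by removing less than one percent of the data. Algorithms now exist that search for such subsets \citep{kuschnig2021,weiner2026} or certify that there are none \citep{moitra2023,rubinstein2025}.

\citet{azar2025} determined what to expect when the samples are i.i.d.\ and light-tailed. Let $\hb$ be the OLS estimator, and let $\hb_\cS$ be the estimator refitted on a subset $\cS$ of the samples. Their main theorem does not assume a linear model. It states that if $k/n$ and $p/n$ are small enough, then with high probability
\begin{equation}\label{eq:rate}
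\max_{|\cS|\ge n-k}\|\hb-\hb_\cS\|\lesssim \frac kn\log\frac{en}{k}+\frac1n\sqrt{kp\log\frac{en}{k}} .
\end{equation}
Their proof, the only one known to us, expands $\hb-\hb_\cS$ into a product of matrices and bounds seven random quantities. Three of these describe the retained samples, namely the two extreme singular values of the design and the norm of the response, and must be controlled for all $\cS$ at once. We show that this part of the work is unnecessary.

\paragraph{Contributions.}
We prove the theorem at full strength by a self-bounding argument. Suppose for simplicity that the covariates are isotropic, with sub-Gaussian norm $\omega$, and that the response has sub-Gaussian norm one. The change $\hb-\hb_\cS$ is driven by the errors that $\hb_\cS$ makes in predicting the removed responses. Given the retained samples, these errors are independent and have sub-Gaussian norm at most $1+\omega\|\hb_\cS\|$, whatever $\hb_\cS$ may be. Markov's inequality then gives, for all $\cS$,
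\begin{equation}\label{eq:idea}
\|\hb-\hb_\cS\|\le q\big(1+\omega\|\hb_\cS\|\big)\le q\big(1+\omega\|\hb\|\big)+q\,\omega\|\hb-\hb_\cS\|,
\end{equation}
where $q$ has the order of the right-hand side of \eqref{eq:rate}. As $q\omega$ is small, the last term can be moved to the left. All that remains to be checked concerns the full sample. Table~\ref{tab:compare} compares the two proofs.

The argument also gives more. Robustness to $o(n)$ removals holds whenever the full whitened design is well conditioned, for instance for Gaussian covariates with $p/n\to\gamma<1$ and any sub-Gaussian response. For the Gaussian linear model, \citet{azar2025} obtained explicit constants through comparison inequalities for processes indexed by subsets. We recover that result from the classical singular value bounds for a single Gaussian matrix. We do not revisit their consistency theorem, their lower bound or their data analysis.

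Several ingredients are borrowed. The deletion formula in Lemma~\ref{lem:identity} is classical \citep{bingham1977}. It is also the starting point of \citet{azar2025}, from whom we take the use of independence between removed and retained samples, followed by a union bound. Lemma~\ref{lem:full} is the textbook net argument for sample covariance matrices \citep[Theorem~5.39]{vershynin2012}, which we reprove to keep the paper self-contained. Bounding a refit through the gradient of the removed losses is common in machine unlearning \citep{suriyakumar2022,zou2025}, and absorbing a small term is a standard device. What is new here is to measure the prediction errors against the random scale $1+\omega\|\hb_\cS\|$ and never to bound that scale beforehand. Other recent work studies different quantities, such as the accuracy of influence function and Newton step approximations to a refit \citep{rubinstein2026}.

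Our estimate for the removed samples applies to any linear predictor computed from the retained ones. It may therefore be useful for estimators that have no closed form, a direction we do not pursue.

\begin{table}[t]
\caption{Ingredients of the two proofs of \eqref{eq:rate}.}
\label{tab:compare}
\centering
\begin{tabular}{lll}
\toprule
 & \citet{azar2025} & This paper\\
\midrule
Quantities bounded for every $\cS$ & six & two\\
Of these, on the retained samples & three & none\\
Tools applied to subsets & matrix concentration, Bernstein & Markov, a net\\
Deviation parameters to tune & three & one\\
Dependence on $\omega$ & $C(1+\omega^3)$ & $30\,\omega^2$\\
\bottomrule
\end{tabular}
\end{table}

\section{Problem Setting}\label{sec:setting}

We observe $(\bx_1,y_1),\dots,(\bx_n,y_n)\in\R^{p}\times\R$ with $n\ge p$, arranged into a design matrix $X\in\R^{n\times p}$ and a response vector $\by\in\R^n$. A subscript $\cS\subseteq[n]$ selects the rows in $\cS$. When $X_\cS$ has full column rank, set
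\[
\hb_\cS\coloneqq(X_\cS^\top X_\cS)^{-1}X_\cS^\top\by_\cS,\qquad \hb\coloneqq\hb_{[n]}.
\]
For an integer $1\le k\le n/2$, the object of study is
\[
D_k\coloneqq\max_{\cS\in\cF}\|\hb-\hb_\cS\|,\qquad \cF\coloneqq\{\cS\subseteq[n]:|\cS|\ge n-k\}.
\]
The samples are i.i.d.\ copies of a pair $(\bx,y)$ that follows one of the two models of \citet{azar2025}.

\begin{model}\label{mod1}
The joint law of $(\bx,y)$ is arbitrary, except that
\begin{enumerate}[label=(\roman*),nosep]
\item $\bx$ is centered and sub-Gaussian, and $\Sigma\coloneqq\E[\bx\bx^\top]$ is positive definite;
\item $y$ is sub-Gaussian.
\end{enumerate}
\end{model}

\begin{model}\label{mod2}
For a fixed $\bm\beta\in\R^p$ we have $y=\bm\beta^\top\bx+\varepsilon$, where
\begin{enumerate}[label=(\roman*),nosep]
\item $\bx\sim\mathcal N(0,\Sigma)$ with $\Sigma$ positive definite;
\item $\varepsilon$ is centered, sub-Gaussian and independent of $\bx$.
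\end{enumerate}
\end{model}

\begin{remark}
The proofs for Model~\ref{mod1} never use $\E\bx=0$. They hold for any mean, with $\Sigma$ the second-moment matrix.
\end{remark}

\paragraph{Definitions and Notations.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\sigma_p(A)$ for the smallest singular value of a matrix with $p$ columns and at least $p$ rows. The sub-Gaussian norms of a scalar $\xi$ and a vector $\bz$ are
\[
\|\xi\|_{\psi_2}\coloneqq\inf\{K>0:\E e^{\xi^2/K^2}\le e\},\qquad
\|\bz\|_{\psi_2}\coloneqq\sup_{\|\bv\|=1}\|\bv^\top\bz\|_{\psi_2}.
\]
These are norms, so the triangle inequality holds for dependent variables too. Throughout,
\[
L\coloneqq\log(en/k)\ge1,\qquad Z\coloneqq X\Sigma^{-1/2},\qquad \omega\coloneqq\|\Sigma^{-1/2}\bx\|_{\psi_2}.
\]
Jensen's inequality gives $\E\xi^2\le\|\xi\|_{\psi_2}^2$, and hence $\omega\ge1$.

\section{Theoretical Results}\label{sec:results}

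We treat Model~\ref{mod1} in Section~\ref{sec:m1} and Model~\ref{mod2} in Section~\ref{sec:m2}. The proofs are in Appendices~\ref{app:main} and~\ref{app:gauss}, respectively. We fix $c\coloneqq1/256$.

\subsection{Robustness Guarantees for Model \ref{mod1}}\label{sec:m1}

In asymptotic statements, $p$, $k$ and the law of $(\bx,y)$ may all depend on $n$. The first result is Theorem~3.1 of \citet{azar2025}.

\begin{theorem}\label{thm:asymp}
Under Model~\ref{mod1}, suppose that $\|\Sigma^{-1/2}\|$, $\omega$ and $\|y\|_{\psi_2}$ stay bounded as $n\to\infty$. If $k/n\to0$ and $\limsup\omega^2\sqrt{p/n}<c$, then $D_k\to0$ in probability.
\end{theorem}

It follows from a finite-sample bound, which is our main result.

\begin{theorem}\label{thm:main}
Under Model~\ref{mod1}, suppose that
\begin{equation}\label{eq:cond}
\omega^2\Big(\sqrt{kL/n}+\sqrt{p/n}\Big)\le c .
\end{equation}
Then for every $t>0$, with probability at least $1-2(en/k)^{-kt^2}-3e^{-cn/\omega^4}$, every $X_\cS$ with $\cS\in\cF$ has full column rank and
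\begin{equation}\label{eq:main}
D_k\le30\,\omega^2\,\|\Sigma^{-1/2}\|\,\|y\|_{\psi_2}\bigg(\frac{kL}{n}+\frac{\sqrt{kpL}}{n}\bigg)(1+t)^2 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3.2 of \citet{azar2025} is this statement with unspecified absolute constants $c$ and $C$, with $C(1+\omega^3)$ in place of $30\,\omega^2$, and with failure probability $3(en/k)^{-kt^2}+4e^{-cn/\omega^4}$. Since $\omega^2\le1+\omega^3$, Theorem~\ref{thm:main} implies it.
\end{remark}

Because the retained samples are never examined, the restriction on the dimension can be traded for a condition on the full design. In the next statement, if $X_\cS$ is rank deficient, then $\hb_\cS$ denotes the least squares solution $\bm b$ that minimizes $\|\Sigma^{1/2}\bm b\|$.

\begin{corollary}\label{cor:highdim}
Theorem~\ref{thm:asymp} remains true if the condition $\limsup\omega^2\sqrt{p/n}<c$ is replaced by $\P(\sigma_p^2(Z)\ge\lambda n)\to1$ for some fixed $\lambda>0$.
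\end{corollary}

By Lemma~\ref{lem:DS}, the new condition holds for Gaussian covariates whenever $\limsup p/n<1$.

\subsection{Results for Model \ref{mod2}}\label{sec:m2}

With Gaussian noise, the same deletion formula gives small constants.

\begin{theorem}\label{thm:gauss}
Under Model~\ref{mod2}, let $\varepsilon\sim\mathcal N(0,\sigma_\varepsilon^2)$ and $p\le n-k$. Put $a\coloneqq\sqrt{3kL/n}$, and let $t,\delta>0$ with $\rho\coloneqq a+\sqrt{p/n}+\delta<1$. With probability at least $1-3(en/k)^{-kt^2}-e^{-n\delta^2/2}$,
\begin{equation}\label{eq:gauss}
D_k\le\frac{\|\Sigma^{-1/2}\|\,\sigma_\varepsilon}{(1-\rho)^3}\,(1+at)\bigg(\frac{4kL}{n}(1+t)^2+\frac{2\sqrt{kpL}}{n}(1+t)\bigg).
\end{equation}
\end{theorem}

\begin{remark}
Since $a<1$, the right-hand side of \eqref{eq:gauss} is at most
\[
\frac{\|\Sigma^{-1/2}\|\,\sigma_\varepsilon}{(1-\rho)^3}\bigg[\bigg(\frac{4kL}{n}+\frac{2\sqrt{kpL}}{n}\bigg)(1+t)^2+4\sqrt3\,\frac{k^{3/2}L^{3/2}}{n^{3/2}}(1+t)^3\bigg].
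\]
Theorem~3.5 of \citet{azar2025} has the same hypotheses and a larger failure probability. Its bound has $(1-\rho)^4$, $6kL$ and $72\sqrt k\,(k+p)$ in place of $(1-\rho)^3$, $4kL$ and $4\sqrt3\,k^{3/2}$. It is therefore a consequence of Theorem~\ref{thm:gauss}.
\end{remark}

\appendix

\section{Proof of Theorems \ref{thm:asymp} and \ref{thm:main}}\label{app:main}

For $\cS\in\cF$, let $\cT\coloneqq[n]\setminus\cS$ be the removed set. Let $\hth_\cS$ be the minimum-norm least squares solution for $(Z_\cS,\by_\cS)$, and put
\[
\hth\coloneqq\hth_{[n]},\qquad \br_\cS\coloneqq\by_\cT-Z_\cT\hth_\cS .
\]
Thus $\br_\cS$ lists the prediction errors on the removed samples. Empty vectors and matrices have norm zero. Since $\hb_\cS=\Sigma^{-1/2}\hth_\cS$, it suffices to bound $\|\hth-\hth_\cS\|$. The estimators are linear in $\by$, so by rescaling we assume in this appendix that $\|y\|_{\psi_2}\le1$ and prove \eqref{eq:main} with $1$ in place of $\|y\|_{\psi_2}$.

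\subsection{Auxiliary Lemmas}

We use three elementary facts. First, $|\cF|=\sum_{j\le k}\binom nj\le(en/k)^k=e^{kL}$. Second, there is a set $\cV$ of at most $9^p$ unit vectors, a $1/4$-net of the sphere, such that
\begin{equation}\label{eq:net}
\|M\|\le2\max_{\bv\in\cV}|\bv^\top M\bv|\qquad\text{for all symmetric }M\in\R^{p\times p}
\end{equation}
\citep[Lemmas~5.2 and~5.4]{vershynin2012}. Third, if $\xi_1,\dots,\xi_j$ are independent and $\|\xi_i\|_{\psi_2}\le K$, then $\E\exp(\sum_i\xi_i^2/K^2)\le e^j$, so Markov's inequality gives
\begin{equation}\label{eq:markov}
\P\Big(\sum_{i=1}^j\xi_i^2>K^2u\Big)\le e^{j-u}\qquad\text{for all }u>0.
\end{equation}

The first lemma is deterministic, the second concerns the removed samples, and the third concerns the full sample. They are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:identity}
For every $\cS\in\cF$, we have $\sigma_p^2(Z)\,\|\hth-\hth_\cS\|\le\|Z_\cT\|\,\|\br_\cS\|$.
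\end{lemma}

\begin{lemma}\label{lem:removed}
Let $s\ge0$ and $u\coloneqq2kL+s$. With probability at least $1-2e^{-s}$, every $\cS\in\cF$ satisfies
\[
\|\br_\cS\|\le\big(1+\omega\|\hth_\cS\|\big)\sqrt u\qquad\text{and}\qquad\|Z_\cT\|^2\le2\omega^2(u+3p).
\]
\end{lemma}

\begin{lemma}\label{lem:full}
With probability at least $1-e^{3p-2cn/\omega^4}$, we have $\sigma_p^2(Z)\ge n/2$ and $\|\hth\|\le2$.
\end{lemma}

\subsection{Proof of the Theorems and of Corollary \ref{cor:highdim}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m\coloneqq cn/\omega^4$, $s\coloneqq\min(kLt^2,m)$ and $u\coloneqq2kL+s$. Squaring \eqref{eq:cond} gives $kL+p\le cm$. Hence $2kL+3p\le m$ and $u+3p\le2m$. The conclusions of Lemmas~\ref{lem:removed} and~\ref{lem:full} therefore hold together, except with probability at most
\[
2e^{-s}+e^{-m}\le2(en/k)^{-kt^2}+3e^{-m}.
\]

Assume they hold. Fix $\cS\in\cF$ and write $d\coloneqq\|\hth-\hth_\cS\|$, so that $\|\hth_\cS\|\le2+d$. By Lemma~\ref{lem:identity},
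\[
d\le q\,(1+2\omega+\omega d),\qquad q\coloneqq\frac{3\omega}{n}\sqrt{u(u+3p)} .
\]
Now $q\omega\le6\omega^2m/n\le1/4$ and $\omega\ge1$, so $d\le3\omega q+d/4$. That is,
\[
d\le4\omega q\le\frac{12\,\omega^2}{n}\big(u+\sqrt{3up}\big).
\]
Since $u\le2kL(1+t)^2$ and $12\sqrt6<30$, this gives \eqref{eq:main}. Finally, $\|Z_\cT\|^2\le4\omega^2m<n/2$, so $Z_\cS^\top Z_\cS=Z^\top Z-Z_\cT^\top Z_\cT$ is positive definite and $X_\cS$ has full column rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
As $k/n\to0$, also $kL/n\to0$, so \eqref{eq:cond} holds for large $n$. Take $t=1$ in Theorem~\ref{thm:main}. The bound tends to zero. So does the failure probability, because $kL\ge\log(en)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:highdim}]
Apply Lemma~\ref{lem:removed} with $s=kL\to\infty$, so that $u=3kL=o(n)$. With probability tending to one, we also have $\sigma_p^2(Z)\ge\lambda n$ and, by \eqref{eq:markov}, $\|\by\|^2\le2n$. Then $\|\hth\|\le\sqrt{2/\lambda}$. By Lemma~\ref{lem:identity}, every $d=\|\hth-\hth_\cS\|$ satisfies
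\[
d\le q\big(1+\omega\sqrt{2/\lambda}+\omega d\big),\qquad q\coloneqq\frac{\omega\sqrt{2u(u+3p)}}{\lambda n}.
\]
Since $p\le n$, we have $q\to0$. For large $n$, therefore, $d\le2q(1+\omega\sqrt{2/\lambda})$, which tends to zero and does not depend on $\cS$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:identity}--\ref{lem:full}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
The normal equations for $\hth$, and then those for $\hth_\cS$, give
\[
Z^\top Z(\hth-\hth_\cS)=Z^\top(\by-Z\hth_\cS)=Z_\cT^\top\br_\cS .
\]
Take norms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removed}]
Fix $\cS$ and condition on the samples in $\cS$. This fixes $\hth_\cS$. The entries of $\br_\cS$, at most $k$ in number, are then independent, with sub-Gaussian norm at most $1+\omega\|\hth_\cS\|$. By \eqref{eq:markov}, the first bound fails with probability at most $e^{k-u}$.

For a unit vector $\bv$, the entries of $Z_\cT\bv$ are independent, with sub-Gaussian norm at most $\omega$. By \eqref{eq:net} applied to $Z_\cT^\top Z_\cT$, and by \eqref{eq:markov}, the second bound fails with probability at most $9^pe^{k-u-3p}\le e^{k-u}$. Summing over $\cF$ gives $2e^{kL+k-u}\le2e^{-s}$.
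\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:full}]
Fix a unit vector $\bv$ and let $\xi\coloneqq\bv^\top\Sigma^{-1/2}\bx/\omega$, so that $\E\xi^2=\omega^{-2}$ and $\E e^{\xi^2}\le e$. For $|\mu|\le1$, comparing power series gives $e^{\mu\xi^2}\le1+\mu\xi^2+\mu^2(e^{\xi^2}-1)$. Hence $\E e^{\mu\xi^2}\le\exp(\mu\omega^{-2}+2\mu^2)$, and by independence
\[
\E\exp\big(\mu(\|Z\bv\|^2-n)/\omega^2\big)\le e^{2n\mu^2}.
\]
Markov's inequality with $\mu=\pm1/(16\omega^2)$ yields
\[
\P\big(\big|\|Z\bv\|^2-n\big|>n/4\big)\le2e^{-n/(128\omega^4)}=2e^{-2cn/\omega^4}.
\]
Also, $\P(\|\by\|^2>2n)\le e^{-n}$ by \eqref{eq:markov}. By \eqref{eq:net}, we thus have $\|Z^\top Z-nI_p\|\le n/2$ and $\|\by\|^2\le2n$, except with probability at most $(2\cdot9^p+1)e^{-2cn/\omega^4}\le e^{3p-2cn/\omega^4}$. These two bounds imply $\sigma_p^2(Z)\ge n/2$ and $\|\hth\|\le\|\by\|/\sigma_p(Z)\le2$.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

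We keep the notation of Appendix~\ref{app:main}. Besides Lemma~\ref{lem:identity}, we need one classical result about a single Gaussian matrix. It is not used in Appendix~\ref{app:main}.

\begin{lemma}[{\citealp[Theorem~II.13]{davidson2001}}]\label{lem:DS}
Let $G\in\R^{j\times\ell}$ have i.i.d.\ standard normal entries, and let $\tau>0$. Then $\P(\|G\|>\sqrt j+\sqrt\ell+\tau)\le e^{-\tau^2/2}$. If $j\ge\ell$, then also $\P(\sigma_\ell(G)<\sqrt j-\sqrt\ell-\tau)\le e^{-\tau^2/2}$.
\end{lemma}

We also use the standard Gaussian concentration bound
\begin{equation}\label{eq:chi}
\P(\|\bm g\|>\sqrt j+\tau)\le e^{-\tau^2/2},\qquad\bm g\sim\mathcal N(0,I_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Almost surely, all $Z_\cS$ have full column rank, so subtracting $X\bm\beta$ from $\by$ shifts every estimator by the same vector. After this shift and a rescaling, we may assume that $\by\sim\mathcal N(0,I_n)$ is independent of $Z$.

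If $1\le L\le3$, then $a^2=3Le^{1-L}\ge9e^{-2}>1$, contrary to $\rho<1$. So $L>3$, and $k/(nL)=a^2/(3L^2)<1/27$. It follows that
\[
\sqrt{n-k}\ge\sqrt n-k/\sqrt n\ge\sqrt n-\tfrac15\sqrt{kL}.
\]
Apply Lemma~\ref{lem:DS} with deviation $\sqrt{2kL}+\delta\sqrt n$ and sum over $\cF$. As $\frac15+\sqrt2<\sqrt3$, with probability at least $1-e^{-n\delta^2/2}$,
\begin{equation}\label{eq:smin}
\sigma_p(Z_\cS)\ge\sqrt n\,(1-\rho)\qquad\text{for all }\cS\in\cF,\text{ including }\cS=[n].
\end{equation}

Next, put $\tau\coloneqq\sqrt{2kL}\,(1+t)$ and $b\coloneqq2\sqrt{kL}\,(1+t)$. Then $\sqrt k+\tau\le b$, because $L>3$ and $1/\sqrt3+\sqrt2<2$. Given the retained samples, $\br_\cS\sim\mathcal N\big(0,(1+\|\hth_\cS\|^2)I_{|\cT|}\big)$. Given $Z$, the vector $Z_\cS\hth_\cS$ is the projection of $\by_\cS$ onto a $p$-dimensional subspace. By Lemma~\ref{lem:DS} and \eqref{eq:chi}, each of the bounds
\[
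\|Z_\cT\|\le b+\sqrt p,\qquad\|\br_\cS\|\le\big(1+\|\hth_\cS\|\big)b,\qquad\|Z_\cS\hth_\cS\|\le\sqrt p+\tau
\]
fails with probability at most $e^{-\tau^2/2}$. So they hold for all $\cS\in\cF$, except with probability at most $3e^{kL-\tau^2/2}\le3(en/k)^{-kt^2}$.

The third bound, \eqref{eq:smin} and $\tau\le a(1+t)\sqrt n$ give
\[
1+\|\hth_\cS\|\le1+\frac{\sqrt{p/n}+a(1+t)}{1-\rho}\le\frac{1+at}{1-\rho}.
\]
Lemma~\ref{lem:identity} now yields
\[
\|\hth-\hth_\cS\|\le\frac{(1+at)\,b\,(b+\sqrt p)}{n(1-\rho)^3},
\]
which is \eqref{eq:gauss} once the normalizations are undone.
\end{proof}

\end{document}
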